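# Log canonical Calabi–Yau varieties whose Albanese fibres are pairwise not stably birational

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every abelian variety $A$ of positive dimension and every $n\ge 3$, we construct a projective log canonical variety $X$ with $K_X\sim0$ whose Albanese morphism $X\to A$ has $n$-dimensional fibres, no two of which are stably birational. For $n=2$ the same construction gives varieties that do not split birationally on any quasi-étale cover. In particular, the birational form of the log canonical Beauville–Bogomolov decomposition already fails for threefolds. Both bounds on $n$ are optimal.

## 1. Introduction

We work over $\mathbb C$. Varieties $Z,Z'$ are *stably birational* if $Z\times\mathbb P^i$ is birational to $Z'\times\mathbb P^j$ for some $i,j$. A variety is *rationally connected* if a smooth projective model of it is. We write lc for log canonical and MRC for maximal rationally connected.

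### Previous results

A projective klt variety with trivial canonical class has a finite quasi-étale cover that is a product of abelian, Calabi–Yau and symplectic factors. Moreover, its Albanese morphism is isotrivial. See [HP], [MW] and the references in [BFPT, Theorem A]. Bernasconi, Filipazzi, Patakfalvi and Tsakanikas showed that this fails for lc varieties.

**Theorem** ([BFPT, Theorem 1.3]). *For every $d\ge4$ there is a projective lc variety $X$ of dimension $d$ such that $K_X\sim0$, $\operatorname{Alb}_X$ is an elliptic curve, $\pi_1(X_{\rm reg})\cong\pi_1(\operatorname{Alb}_X)$, and each Albanese fibre is birational to only finitely many others.*

They also give a version for plt pairs, a version for open varieties over $\mathbb G_m$, and a log smooth threefold pair whose Albanese fibres are rational but not all isomorphic. Collins and Guenancia [CG] found pairs $(\mathbb P^d,D_1+D_2)$, with $d\ge9$ odd, for which two very general fibres of the quasi-Albanese map to $\mathbb G_m$ are not birational.

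In the positive direction, Rösler [Rö] proved generic birational isotriviality in the presence of a large torus action. Zhu [Zhu] proved a splitting theorem when the quasi-Albanese map is proper in codimension one. To my knowledge, the theorem above is the strongest counterexample known in the projective case.

### New results

**Theorem 1.** *Let $A$ be any abelian variety of dimension $q\ge1$, and let $n\ge2$. There is a projective lc variety $X$ of dimension $q+n$ with $K_X\sim0$, $\operatorname{Alb}_X=A$ and $\pi_1(X_{\rm reg})\xrightarrow{\sim}\pi_1(A)$, such that:*

1. *If $n\ge3$, no two distinct fibres of $X\to A$ are stably birational.*
2. *No finite quasi-étale cover of $X$ is stably birational to the product of a rationally connected variety and a non-uniruled variety.*
3. *The quasi-étale universal cover $X\times_A\mathbb C^q$ is not bimeromorphic to $Z\times\mathbb C^r$ for any projective variety $Z$ and any $r$.*
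4. *$X$ is crepant birational to a pair $(Y,B)$, where $Y$ is smooth and projective and $B\in|-K_Y|$ is smooth and connected.*

This improves the theorem of [BFPT] in the following ways.

- The Albanese variety is arbitrary, and three-dimensional fibres suffice whatever its dimension.
- Each fibre is distinguished from *every* other fibre, even up to *stable* birational equivalence.
- The case $q=1$, $n=2$ answers [BFPT, Question 1.1] negatively for a threefold without boundary, even up to bimeromorphic equivalence.
- The associated pairs are log smooth.

The bounds on $n$ cannot be lowered. This follows quickly from known theorems.

**Theorem 2.** *Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ nef, and put $n=\dim X-\dim\operatorname{Alb}_X$. If $n\le2$, then any two general Albanese fibres are birational. If $n\le1$ and $\Delta=0$, then $X$ is klt.*

Thus, for $q\ge1$, a $d$-dimensional lc variety with $K_X\sim0$, $\dim\operatorname{Alb}_X=q$ and birationally varying general Albanese fibres exists **if and only if $d\ge q+3$**.

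Theorem 1 is deduced from a construction over an arbitrary base.

**Theorem 3.** *Let $T$ be a smooth projective variety of dimension $q\ge1$, and let $n\ge2$. There are a projective lc variety $X$ and a flat morphism $\varphi\colon X\to T$ of relative dimension $n$, with $K_X\sim\varphi^*K_T$, such that:*

* (a) *Every fibre $X_t$ is a normal, rationally connected, lc variety with $K_{X_t}\sim0$.*
* (b) *The singular locus of $X$ is a section of $\varphi$. There is a resolution $\mu\colon Y\to X$ whose exceptional locus is a smooth connected divisor $B$, and $K_Y+B=\mu^*K_X$.*
* (c) *$\pi_1(X_{\rm reg})\to\pi_1(T)$ is an isomorphism.*
* (d) *If $n\ge3$, then $X_s$ and $X_t$ are stably birational only when $s=t$.*
* (e) *If $n=2$, then the generic fibre is not stably rational over the field $\mathcal M$ of meromorphic functions on the universal cover of $T$.*

It also strengthens the result on open varieties in [BFPT, Theorem 1.4].

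**Theorem 4.** *Let $G$ be any semi-abelian variety of positive dimension, and let $n\ge3$. There are a smooth projective variety $Y$ and a simple normal crossing divisor $D$, with $K_Y+D\sim0$, such that the quasi-Albanese morphism of $Y\setminus D$ is a flat surjection onto $G$. Its fibres are integral, of dimension $n$, and pairwise not stably birational.*

### Method

Our fibres are the weighted hypersurfaces $y^2=g(x)z^2+f(x)$, where $g$ is fixed and $f$ varies in a large degree. They come from conic bundles with an anticanonical double section; compare [Ko2]. As in [BFPT], we remove the boundary by contracting it.

Variation of stable birational types was first studied by Shinder [Sh], using the motivic volume of Nicaise–Shinder [NS], and then by Nicaise–Ottem [NO]. Voisin [Vo] recently showed that a smooth cubic threefold stably birational to a very general one is isomorphic to it. These results concern very general members of a family. We must separate all members of a complete family, including the singular ones.

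The main new step is Proposition 4.1: *every* stable birational class has large codimension in the space of forms $f$. We show that any subvariety of small codimension contains an arc along which our hypersurfaces degenerate to a Châtelet surface fibration over a non-uniruled base. For dimension reasons, this term cannot cancel in the motivic volume. We therefore need no information about the rest of the degeneration.

## 2. The construction

Fix integers $m>n\ge2$. Let $V_l$ be the space of forms of degree $l$ in $x=(x_1,\dots,x_n)$, and put $V=V_{2m}$. Fix $g\in V_{2n}$ defining a smooth hypersurface $\Gamma\subset\mathbb P^{n-1}$. Let $\Sigma$ be the double cover of $\mathbb P^{n-1}$ branched along $\Gamma$; it is smooth and connected.

For $f\in V\setminus\{0\}$ put
$$X_f=\{y^2=g(x)z^2+f(x)\}\subset\mathbb P(1^n,m-n,m),$$
where $\deg z=m-n$ and $\deg y=m$. Rescaling $y$ and $z$ gives $X_{\lambda f}\cong X_f$ for $\lambda\in\mathbb C^*$.

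Let $T$ be a smooth projective variety, possibly a point, with a very ample line bundle $\mathcal L$. Let
$$F\in\mathbb F:=V\otimes H^0(T,\mathcal L^2).$$
In a local trivialization of $\mathcal L$, this is a map $t\mapsto F_t\in V$. Assume that $F_t\ne0$ for all $t$.

Treating $y$ and $z$ as $\mathcal L$-valued coordinates, the equation $y^2=gz^2+F$ defines a hypersurface $X$ in a weighted projective bundle over $T$. Its graded coordinate algebra is locally free over $\mathcal O_T$. Hence $\varphi\colon X\to T$ is flat and projective, with fibres $X_{F_t}$.

The locus $\{x=0\}$ in $X$ is a section $\sigma(T)=\{x=y=0\}$. Its complement $U$ is a hypersurface in the total space of the bundle
$$(\mathcal O(m)\boxtimes\mathcal L)\oplus(\mathcal O(m-n)\boxtimes\mathcal L)\quad\text{on}\quad M=\mathbb P^{n-1}\times T.$$
Let $\mathbf P\to M$ be the projective completion of this bundle, with fibre coordinates $[y:z:w]$. Put
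$$Y=\{y^2=gz^2+Fw^2\}\subset\mathbf P,\qquad B=Y\cap\{w=0\}.$$
Then $Y\setminus B=U$. Along $B$ we have $z\neq0$ and $(y/z)^2=g$, so $B\cong\Sigma\times T$. Since $B$ is a smooth Cartier divisor, $Y$ is smooth along $B$.

**Lemma 2.1.** *$X$ and $Y$ are normal varieties. The identity of $U$ extends to a morphism $\mu\colon Y\to X$ with $\mu(B)=\sigma(T)$. Moreover $K_X\sim\varphi^*K_T$ and $K_Y+B=\mu^*K_X$.*

*Proof.* For $f\neq0$ the polynomial $gz^2+f$ is squarefree. Indeed, a repeated factor not involving $z$ would be a repeated factor of $g$. A repeated factor involving $z$ would force the discriminant $-4gf$ to vanish.

So, locally over $T$, the affine cone over $X$ is a double cover of a smooth variety branched along a nonzero reduced divisor. It is therefore normal and integral, and so are $X$, $U$ and $Y$.

The functions on the chart $\{z\ne0\}$ of $X$ are generated, locally over $T$, by the monomials $x^Iy^jz^{-l}$ with $|I|+jm=l(m-n)$. A nonconstant such monomial has $l>j$. On $Y$ it becomes $x^Iy^jz^{-l}w^{l-j}$, which is regular near $B$ and vanishes on $B$. This gives $\mu$.

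On $\mathbf P$, let $\xi$ be the class of $\{w=0\}$, and let $\eta,\zeta$ be the pullbacks of $\mathcal O(1),\mathcal L$. The three coordinate divisors have classes $\xi+m\eta+\zeta$, $\ \xi+(m-n)\eta+\zeta$ and $\xi$. Their sum is $-K_{\mathbf P/M}$. Hence
$$K_{\mathbf P/T}\sim-3\xi-2m\eta-2\zeta,\qquad Y\sim2\xi+2m\eta+2\zeta .$$
By adjunction we may choose $K_Y=\mu^*\varphi^*K_T-B$. The divisor $B$ is $\mu$-exceptional because $n\geq 2$. Pushing forward gives $K_X=\varphi^*K_T$. ∎

**Lemma 2.2.** *For every $f\ne0$, the variety $X_f$ is normal, lc and rationally connected, and $K_{X_f}\sim0$.*

*Proof.* Apply Lemma 2.1 with $T$ a point. The generic fibre of $Y\to\mathbb P^{n-1}$ is a smooth conic, so $X_f$ is rationally connected by [GHS].

It remains to see that $U$ is lc. Locally, $U$ is the double cover of $\mathbb A^{n-1}\times\mathbb A^1$ branched along $gz^2+f=0$. By [KM, Proposition 5.20], it suffices to show that $gz^2+f$ has lc threshold at least $1/2$ at every point. We use two standard properties of thresholds [La, §9.5].

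If $g\ne0$ or $z\ne0$ at the point, then some second partial derivative of $gz^2+f$ is nonzero, because $\Gamma$ is smooth. The multiplicity is then at most $2$, so the threshold is at least $1/2$.

If $g=z=0$ at the point, rescaling $z$ shows that the threshold of $gz^2+\lambda f$ is independent of $\lambda\neq0$. For $\lambda=0$ it equals $1/2$. Lower semicontinuity finishes the proof. ∎

**Lemma 2.3.** *Suppose that $\dim V>\dim T$ and that $F\in\mathbb F$ is general. Then $F_t\ne0$ for all $t$, the variety $Y$ is smooth, and $X_{\rm reg}=U$. For every nonempty Zariski open $T^\circ\subset T$, with preimage $U^\circ\subset U$, the map $\pi_1(U^\circ)\to\pi_1(T^\circ)$ is an isomorphism.*

*Proof.* The bundle $V\otimes\mathcal L^2$ is globally generated of rank greater than $\dim T$, so a general section has no zeros.

The linear system on $\mathbf P$ spanned by $y^2-gz^2$ and $\mathbb F\cdot w^2$ has base locus $B$. We know that $Y$ is smooth along $B$, so $Y$ is smooth by Bertini's theorem. Since $B$ has discrepancy $-1$, the variety $X$ is singular along $\sigma(T)$. Thus $X_{\rm reg}=U$.

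For the last assertion we follow the argument of [No, Lemma 1.5]. Put $M^\circ=\mathbb P^{n-1}\times T^\circ$ and $M'=M^\circ\setminus\{gF=0\}$. The preimage $U'\subset U$ of $M'$ is a locally trivial fibre bundle over $M'$ with fibre $\mathbb C^*$.

The group $\pi_1(U')$ surjects onto both $\pi_1(U^\circ)$ and $\pi_1(M^\circ)=\pi_1(T^\circ)$. The kernel of the second surjection is normally generated by the loop in the fibre, together with one lift of a meridian around each component of $\{gF=0\}$. It suffices to show that these loops die in $U^\circ$.

For general $F$, the divisors $\{g=0\}$ and $\{F=0\}$ have no common component. Over a general point of any of their components, the fibre of $U\to M$ is therefore reduced, and $U\to M$ has a local analytic section. The meridian then lifts to a loop bounding a disc in $U^\circ$.

Finally, each $F_t$ has zeros on $\mathbb P^{n-1}$, so $M^\circ$ contains a point with $F=0$ and $g\ne0$. Over a neighbourhood of this point, $U$ has equation $v_+v_-=F$, where $v_\pm=y\pm\sqrt g\,z$. The generating loop $|v_+|=|v_-|$ of a nearby smooth fibre lies in a small ball of $U^\circ$ around the point $v_+=v_-=0$. So it is contractible. ∎

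## 3. Two obstructions

### Châtelet surfaces

Let $k$ be a field of characteristic zero, and $S$ a geometrically integral $k$-variety. Let $\operatorname{Br}_{\rm nr}(S)\subset\operatorname{Br}k(S)$ be the group of classes unramified at all discrete valuations trivial on $k$. We use the following facts from [CTS, Chapters 6 and 7].

- The cokernel of $\operatorname{Br}k\to\operatorname{Br}_{\rm nr}(S)$ is a stable birational invariant over $k$. It vanishes for $\operatorname{Spec}k$ and for every smooth conic.
- For the conic $Q\colon y^2-\gamma z^2=bw^2$ over a field $K$, the kernel of $\operatorname{Br}K\to\operatorname{Br}K(Q)$ is generated by the quaternion class $(\gamma,b)$.

The next lemma is a classical computation for conic bundles.

**Lemma 3.1.** *Let $\gamma,b\in k[u]$ be nonzero, and let $S$ be the surface $y^2-\gamma(u)z^2=b(u)$. Suppose that $\alpha=(\gamma,b)\in\operatorname{Br}k(u)$ has the same nontrivial residue $r\in k^*/k^{*2}$ at three distinct points $e_1,e_2,e_3\in k$. Then $S$ is stably birational over $k$ neither to a point nor to a smooth conic.*

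*Proof.* Put
$$\beta=\Big(r,\frac{u-e_1}{u-e_2}\Big)\in\operatorname{Br}k(u).$$
This class has residue $r$ at $e_1$ and $e_2$, and is unramified at all other closed points of $\mathbb P^1_k$. So at each closed point $p$, one of $\beta$ and $\beta-\alpha$ lies in $\operatorname{Br}\mathcal O_{\mathbb P^1,p}$.

These two classes have the same image $\beta_S$ in $\operatorname{Br}k(S)$. Every discrete valuation ring of $k(S)$ containing $k$ contains some $\mathcal O_{\mathbb P^1,p}$. Hence $\beta_S$ is unramified.

If $\beta_S$ came from $\delta\in\operatorname{Br}k$, then $\beta-\delta$ would equal $0$ or $\alpha$. The residue at $e_1$ excludes the first case, and the residue at $e_3$ excludes the second. ∎

We use the following property of MRC fibrations ([Ko1, IV.5], [GHS]). Every complex variety has a dominant rational map with rationally connected general fibre and non-uniruled base, and this map is unique up to birational equivalence of the base.

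**Lemma 3.2.** *Let $H$ be a non-uniruled complex variety of dimension $n-2\ge1$, and put $K=\mathbb C(H)$. Let $S\colon y^2-\gamma(u) z^2=b(u)$ be a surface over $K$ that satisfies the hypothesis of Lemma 3.1 over some field extension $k/K$. Let $E$ be a complex $n$-fold with function field $K(S)$. Then $E$ is not rationally connected, and it is not stably birational to any variety of dimension less than $n$.*

*Proof.* The general fibre of $E\dashrightarrow H$ is a rational surface. So this map is the MRC fibration, and $E$ is not rationally connected.

Suppose that $E\times\mathbb P^i$ is birational to $E'\times\mathbb P^j$, with $\dim E'<n$. Let $E'\dashrightarrow H'$ be the MRC fibration, with generic fibre $S'$. By uniqueness, the birational map identifies $\mathbb C(H')$ with $K$. Hence $S$ and $S'$ are stably birational over $K$.

But $S'$ is geometrically rationally connected of dimension at most one. So it is birational to a point or to a smooth conic. Extending scalars to $k$ contradicts Lemma 3.1. ∎

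### Specialization

Let $\mathbb Z[\mathrm{SB}]$ be the free abelian group on the stable birational classes of complex varieties. The class of a smooth scheme is the sum of the classes of its components. We use the theorem of Nicaise–Shinder [NS] in the following form; see also [NO].

**Specialization theorem.** *Let $\mathcal Y\to C$ be a projective morphism with connected fibres from a smooth variety onto a smooth curve. Suppose that the fibre over $0\in C$ is a reduced simple normal crossing divisor $\sum_{i\in I}E_i$. Then the element*
$$\sum_{\emptyset\ne J\subset I}(-1)^{|J|-1}\Big[\bigcap_{i\in J}E_i\Big]\in\mathbb Z[\mathrm{SB}]$$
*depends only on the stable birational class of the geometric generic fibre over $\overline{\mathbb C(C)}$.*

**Lemma 3.3.** *Let $\mathcal X\to C$ be a smooth, surjective, quasi-projective morphism to a smooth curve, with integral fibres of dimension $n$. Let $0\in C$. Suppose that all fibres over $C\setminus\{0\}$ are stably birational to one smooth projective variety $Z$. Then $\mathcal X_0$ is stably birational either to $Z$ or to a variety of dimension less than $n$.*

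*Proof.* The family and $Z$ are defined over a countable algebraically closed field $k_0\subset\mathbb C$. Choose $s\in C(\mathbb C)$ generic over $k_0$. There is a field isomorphism $\mathbb C\cong\overline{\mathbb C(C)}$ over $k_0$ that takes $s$ to the geometric generic point. Hence the geometric generic fibre is stably birational to the base change of $Z$.

Compactify $\mathcal X$ over $C$ and apply semistable reduction [KKMS]. After a finite base change near $0$, we obtain $\mathcal Y$ as in the specialization theorem, with a proper birational morphism to the base change of the compactification. The base change of $\mathcal X$ is still smooth, so this morphism is an isomorphism over the generic point of $\mathcal X_0$. Thus some $E_i$ is birational to $\mathcal X_0$.

Comparing $\mathcal Y$ with the constant family with fibre $Z$ gives
$$[Z]=\sum_i[E_i]+\sum_{|J|\ge2}(-1)^{|J|-1}\Big[\bigcap_{i\in J}E_i\Big].$$
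The varieties in the last sum have dimension less than $n$. If $\mathcal X_0$ is stably birational to none of them, then $[\mathcal X_0]$ has positive coefficient on the right. Hence $[\mathcal X_0]=[Z]$. ∎

## 4. Stable birational classes have large codimension

**Proposition 4.1.** *Let $n\ge3$ and $c\ge0$ be integers, and suppose that $2m\ge3n+4c$. Let $W^\circ\subset V\setminus\{0\}$ be an irreducible locally closed subset of codimension at most $c$. Then the varieties $X_f$, for $f\in W^\circ$, are not all stably birational to one another.*

*Proof.* Suppose that they are all stably birational to a smooth projective variety $Z$. By Lemma 2.2, $Z$ is rationally connected.

Let $W$ be the closure of $\mathbb C^*\cdot W^\circ$ in $V$. It is irreducible, has codimension at most $c$, and contains $0$. Since $X_{\lambda f}\cong X_f$, we may replace $W^\circ$ by a dense open subset of $W$ contained in $\mathbb C^*\cdot W^\circ$.

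*Step 1: an auxiliary hypersurface.* Put $d=n+c$. Choose $h\in V_d$ such that $H=\{h=0\}$ is smooth and transverse to $\Gamma$. Then $H$ is irreducible of dimension $n-2\ge1$. It is not uniruled, because $\omega_H=\mathcal O_H(c)$.

The set $H\cap\Gamma$ has $6d$ points if $n=3$, and is infinite otherwise. Choose distinct points $p_0,\dots,p_c$ in it. After a linear change of coordinates, they lie in the chart $\mathbb A^{n-1}=\{x_1=1\}$. We regard all forms as polynomials on this chart.

Put
$$\Lambda=\bigoplus_{i=0}^3V_{2m-id},\qquad P_a(x,u)=\sum_{i=0}^3a_i(x)u^i\quad\text{for }a=(a_0,\dots,a_3)\in\Lambda .$$
We have $2m-3d\ge c$, and any $c+1$ distinct points impose independent conditions on forms of degree at least $c$. So the linear map
$$\Lambda\longrightarrow\big(\mathbb C[u]_{\le3}\big)^{c+1},\qquad a\longmapsto\big(P_a(p_j,u)\big)_{0\le j\le c},$$
is surjective.

Call $a$ *good* if at least one $P_a(p_j,u)$ has degree three and three distinct roots. By surjectivity, the elements that are not good form a closed subset of codimension $c+1$ in $\Lambda$.

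*Step 2: an arc with a good limit.* Define
$$\Psi\colon\Lambda\times\mathbb C^*\to V,\qquad\Psi(a,\varepsilon)=\sum_{i=0}^3\varepsilon^{-i}h^ia_i .$$
The map $(a,\varepsilon)\mapsto(\Psi(a,\varepsilon),a_1,a_2,a_3,\varepsilon)$ is an automorphism of $\Lambda\times\mathbb C^*$. Hence $\Psi^{-1}(W)$ is irreducible, of dimension at least $\dim\Lambda+1-c$. Let $\mathcal W$ be its closure in $\Lambda\times\mathbb C$.

Since $0\in W$, the variety $\mathcal W$ contains $\{0\}\times\mathbb C$. So $\mathcal W\cap\{\varepsilon=0\}$ is nonempty. By Krull's principal ideal theorem, it has dimension at least $\dim\Lambda-c$. It therefore contains a point $(a^*,0)$ with $a^*$ good.

Join this point to the dense open subset $\Psi^{-1}(W^\circ)$ by an irreducible curve in $\mathcal W$. After normalizing and shrinking, we obtain a smooth pointed curve $(C,0)$ and a morphism $s\mapsto(a(s),\varepsilon(s))$ such that $(a(0),\varepsilon(0))=(a^*,0)$ and
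$$\varepsilon(s)\ne0,\qquad f(s):=\Psi(a(s),\varepsilon(s))\in W^\circ\qquad\text{for all }s\ne0 .$$

*Step 3: the degeneration.* Define $\mathcal X\subset\mathbb A^{n-1}_x\times\mathbb A^3_{u,y,z}\times C$ by
$$h(x)=\varepsilon(s)u,\qquad y^2-g(x)z^2=P_{a(s)}(x,u),\qquad y\ne0 .$$
The first equation defines a smooth family of hypersurfaces in $(x,u,z)$-space. The remaining conditions define an étale double cover of an open subset of that family. So $\mathcal X\to C$ is smooth of relative dimension $n$.

For $s\ne0$, substituting $u=h/\varepsilon(s)$ identifies $\mathcal X_s$ with a dense open subset of $X_{f(s)}$. Hence $\mathcal X_s$ is stably birational to $Z$.

Put $K=\mathbb C(H)$. The restrictions $g\in K$ and $P=P_{a^*}\in K[u]$ are nonzero, so $gz^2+P$ is not a square in $K(u,z)$. Thus $\mathcal X_0$ is integral, and its function field is that of the $K$-surface
$$S\colon\quad y^2-gz^2=P(u).$$

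*Step 4: the contradiction.* Choose $j$ such that $P_{a^*}(p_j,u)$ is a cubic with three distinct roots. Let $k\supset K$ be the fraction field of $\widehat{\mathcal O}_{H,p_j}$. By Hensel's lemma, $P$ has three distinct roots $e_1,e_2,e_3\in k$.

By transversality, $g$ is part of a regular system of parameters of $\widehat{\mathcal O}_{H,p_j}$. So $g$ is not a square in $k$. The class $(g,P)$ therefore has the same nontrivial residue $g$ at $e_1,e_2,e_3$.

By Lemma 3.2, $\mathcal X_0$ is not stably birational to a variety of dimension less than $n$. It is not stably birational to $Z$ either, because it is not rationally connected. This contradicts Lemma 3.3. ∎

**Corollary 4.2.** *Under the same numerical assumptions, the set*
$$\mathcal R=\{(f,f')\in(V\setminus\{0\})^2: X_f\text{ is stably birational to }X_{f'}\}$$
*is a countable union of irreducible locally closed subsets $\mathcal R_i$, each of codimension greater than $c$ in $V\times V$.*

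*Proof.* Let $k_0\subset\mathbb C$ be a countable algebraically closed field containing the coefficients of $g$. Let $(f,f')\in\mathcal R$.

An isomorphism between nonempty open subsets of $X_f\times\mathbb P^l$ and $X_{f'}\times\mathbb P^l$ is defined over a finitely generated $k_0$-subalgebra of $\mathbb C$ containing the coefficients of $f$ and $f'$. After localizing this algebra, both forms remain nonzero and both open subsets remain nonempty at every point of its spectrum. By Chevalley's theorem, $\mathcal R$ then contains a dense $k_0$-open subset of the $k_0$-closure of $(f,f')$. This subset contains $(f,f')$. There are only countably many locally closed $k_0$-subvarieties of $V\times V$, which gives the decomposition.

Suppose that some $\mathcal R_i$ had codimension at most $c$. A component of a nonempty fibre of the second projection $\mathcal R_i\to V$ would then have codimension at most $c$ in $V$. This contradicts Proposition 4.1. ∎

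## 5. Proof of Theorem 3

Take $m\ge2n+4q$, and let $F\in\mathbb F$ be very general. Lemmas 2.1–2.3 show that $X$ is lc with $K_X\sim\varphi^*K_T$, and they give (a), (b) and (c).

**Proof of (d).** Apply Corollary 4.2 with $c=2q$. Cover $T$ by finitely many open sets on which $\mathcal L$ is trivialized. Let $T_1,T_2$ be two of them, possibly equal. For distinct points $s\in T_1$ and $t\in T_2$, the linear map
$$\mathbb F\to V\times V,\qquad F\mapsto(F_s,F_t),$$
is surjective, because $\mathcal L^2$ is very ample. Hence the set
$$\{(F,s,t)\in\mathbb F\times T_1\times T_2: s\ne t,\ (F_s,F_t)\in\mathcal R_i\}$$
has dimension at most $\dim\mathbb F+2q-\operatorname{codim}\mathcal R_i<\dim\mathbb F$.

Its projection to $\mathbb F$ therefore lies in a proper closed subset. A very general $F$ avoids the countably many closed subsets obtained in this way. For such $F$, we have $(F_s,F_t)\notin\mathcal R$ whenever $s\neq t$.

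**Proof of (e).** Let $n=2$ and put $u=x_2/x_1$. The polynomial $g(1,u)$ has at least three simple roots $e_1,e_2,e_3\in\mathbb C$. Fix a nonzero section $\ell$ of $\mathcal L$. The generic fibre of $\varphi$ is birational to
$$S\colon\quad y^2-g(1,u)z^2=b(u),\qquad b(u)=F(1,u)/\ell^2\in\mathbb C(T)[u].$$
The residue of $(g,b)$ at $e_i$ is $r_i=b(e_i)$.

The three sections $F(1,e_i)\in H^0(T,\mathcal L^2)$ form a general triple. So their divisors are nonzero, reduced, and pairwise without common components. Every nonempty product of distinct $r_i$ thus has odd order along some prime divisor of $T$. This remains true on the universal cover. Hence $r_1,r_2,r_3$ are linearly independent in $\mathcal M^*/\mathcal M^{*2}$.

Put $k=\mathcal M(\sqrt{r_1r_2},\sqrt{r_1r_3})$. The three $r_i$ have the same class in $k^*/k^{*2}$, and this class is nontrivial by Kummer theory. By Lemma 3.1, $S$ is not stably rational over $k$. So it is not stably rational over $\mathcal M$. ∎

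## 6. Proofs of Theorems 1, 2 and 4

### Proof of Theorem 1

Apply Theorem 3 with $T=A$. Then $K_X\sim0$. Any morphism $\psi$ from $X$ to an abelian variety is constant on the rationally connected fibres of $\varphi$, so $\psi=(\psi\circ\sigma)\circ\varphi$. Thus $\varphi$ is the Albanese morphism. Parts (1) and (4), and the assertion on $\pi_1$, follow from Theorem 3.

*Part (2).* Let $X'\to X$ be a finite quasi-étale cover, with $X'$ a normal variety. By purity, it is étale over $X_{\rm reg}$. By Theorem 3(c), $X'=X\times_TT'$ for a connected finite étale cover $T'\to T$. Since $T'$ is not uniruled, $X'\to T'$ is the MRC fibration.

Suppose that $X'$ is stably birational to $R\times Z$, with $R$ rationally connected and $Z$ not uniruled. By uniqueness of MRC fibrations, the generic fibre of $X'\to T'$ is stably birational to $R_{\mathbb C(T')}$ over $\mathbb C(T')$. In particular, all general closed fibres are stably birational to $R$. For $n\ge3$ this contradicts Theorem 3(d).

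For $n=2$ the closed fibres are rational surfaces, so $R$ is stably rational. The generic fibre is then stably rational over $\mathbb C(T')\subset\mathcal M$. This contradicts Theorem 3(e).

*Part (3).* Suppose that $\theta\colon Z\times\mathbb C^r\dashrightarrow X\times_A\mathbb C^q$ is bimeromorphic. We may assume that $Z$ is smooth. The normalized graph of $\theta$ maps properly onto both $\mathbb C^r$ and $\mathbb C^q$, with connected fibres. Both maps are therefore its Remmert reduction. So $r=q$, and we may assume that $\theta$ commutes with the projections to $\mathbb C^q$.

For general $\tau\in\mathbb C^q$, the map $\theta$ restricts to a bimeromorphic map $\theta_\tau\colon Z\dashrightarrow X_\tau$. This map is birational by Chow's theorem. For $n\ge3$ this contradicts Theorem 3(d).

For $n=2$ it shows that $Z$ is a rational surface, so we may take $Z=\mathbb P^2$. By the exponential sequence, every holomorphic line bundle on $\mathbb P^2\times\mathbb C^q$ is the pullback of some $\mathcal O(l)$. Hence every meromorphic function on this space is a quotient of two forms with entire coefficients. In other words, it lies in $\mathcal M(\mathbb P^2)$.

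Let $S$ be the surface from the proof of Theorem 3(e). The pullbacks of $u,y,z$ under $\theta$ define a rational map $\mathbb P^2\dashrightarrow S$ over $\mathcal M$. This map and $S$ are defined over a countable subfield $k_1\subset\mathcal M$.

For $\tau$ outside a countable union of proper analytic subsets, evaluation at $\tau$ is a field embedding $k_1\hookrightarrow\mathbb C$. It takes our map to the birational map $\theta_\tau$. Birationality can be checked after a field extension, so $S$ is rational over $\mathcal M$. This contradicts Theorem 3(e). ∎

**Remark.** The proof of (2) uses only that $T$ is not uniruled. Taking $T$ to be a K3 surface gives, in every dimension at least four, lc varieties with $K_X\sim0$ and simply connected smooth locus that satisfy (2).

### Proof of Theorem 2

We use three known results.

- The Albanese morphism $X\to A$ is surjective with connected fibres, and every lc centre of $(X,\Delta)$ dominates $A$ [BFPT, Theorem 1.5].
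- A smooth projective non-uniruled variety that is rationally dominated by $X$ has Kodaira dimension zero [Zha, Main Theorem].
- Let $Z\to A$ be an algebraic fibre space with $\kappa(A)\ge0$, whose geometric generic fibre $Z_{\bar\eta}$ has a good minimal model. Then $\kappa(Z)\ge\kappa(Z_{\bar\eta})+\operatorname{Var}(Z/A)$ [Ka].

If $\Delta=0$, an lc centre has codimension at least two. It cannot dominate $A$ when $n\le1$. So in that case $X$ is klt.

Now let $n\le2$. Let $X\dashrightarrow Z$ be the MRC fibration of a resolution of $X$, with $Z$ smooth and projective. The Albanese morphism factors through a fibre space $Z\to A$, and $\kappa(Z)=0$.

The general fibre $Z_a$ is not uniruled and has dimension at most two. So it has a good minimal model and nonnegative Kodaira dimension. Hence $\operatorname{Var}(Z/A)=0$, and the general fibres $Z_a$ are birational to one another.

Finally, for general $a$ the map $X_a\dashrightarrow Z_a$ has rationally connected general fibre, and $\dim X_a\le2$. By the theorems of Castelnuovo and Tsen, $X_a$ is birational to $Z_a\times\mathbb P^{\,n-\dim Z_a}$. ∎

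### Proof of Theorem 4

The group $G$ has a smooth projective compactification $T$, namely a $(\mathbb P^1)^r$-bundle over its abelian quotient. Its boundary $D_T$ has simple normal crossings, and $K_T+D_T\sim0$.

Carry out the construction of Theorem 3 over $T$. Let $\rho=\varphi\circ\mu$ and $D=B+\rho^*D_T$. Then $K_Y+D\sim0$.

For each closed stratum $T'$ of $D_T$, the Bertini argument of Lemma 2.3 shows that $Y\times_TT'$ is smooth for general $F$. Also $B\times_TT'=\Sigma\times T'$ is smooth. Both have the expected dimension, so $D$ has simple normal crossings.

The morphism $Y\setminus D\to G$ is flat and surjective. Its fibres are the varieties $X_t\setminus\{\sigma(t)\}$, which are pairwise not stably birational. By Lemma 2.3, it induces an isomorphism on fundamental groups.

Let $G'$ be the quasi-Albanese variety of $Y\setminus D$. Then $H_1(G',\mathbb Z)=H_1(Y\setminus D,\mathbb Z)/\text{torsion}$ [Fu]. The induced map $G'\to G$ is, up to translation, a homomorphism of semi-abelian varieties. It is bijective on $H_1(-,\mathbb Z)$, so it is an isomorphism. ∎
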